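\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\TRC}{T_{\mathrm{RC}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dom}{dom}

\begin{document}

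\title[Metastability for ferromagnetic Potts models]
{Metastability for the Potts model with arbitrary ferromagnetic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Arrhenius law for the Glauber dynamics of the $q$-state Potts
ferromagnet on every graph, for every $q$ and at every temperature. For $N$
spins with bounded total interaction per spin, the logarithm of the mixing
time equals a static free energy barrier up to $O(\sqrt{N\ln N})$. In
particular, the mixing time is the inverse of the conductance: the square in
Cheeger's inequality never appears on the exponential scale. Similar formulas
hold for capacities and mean hitting times. The reason is a hidden
monotonicity. To this precision, the Potts dynamics relaxes at the same rate
as a monotone chain which follows one colour and the random-cluster bonds of
the others. We deduce that cluster algorithms give no exponential speed-up in
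the absence of long-range order, and that on random regular graphs the
worst-case mixing time is the equilibrium tunnelling time throughout the
ordered phase.
\end{abstract}

\maketitle

\section{Introduction}

The Arrhenius law predicts that a metastable system relaxes in a time given by
the exponential of a free energy barrier. For the Curie--Weiss--Potts model
this is known in a sharp form \cite{Le22,KL26}, because the colour frequencies
form a Markov chain. Dubbeldam, Lenz Burnier, Pulvirenti and Slowik \cite{DLPS}
showed that dense i.i.d.\ couplings change the metastable transition times only
by a random factor of order one, extending work on the Ising model
\cite{BMP21,BdHMPS}. Their argument needs the Hamiltonian to be uniformly close
to its mean. This fails on sparse random graphs and on lattices, where there is
no lumpable model to compare with. For $q\ge3$ there is a second obstacle: the
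dynamics is not monotone, so the usual tools for the Ising model do not apply.

In this paper we prove the Arrhenius law for all ferromagnetic Potts models,
without any reference model and without any assumption on the graph or on the
landscape. We show that the barrier can always be taken to be the boundary of
an \emph{increasing} event in a suitable partial order. The price of this
generality is that the results concern the exponent and not the prefactor.

\subsection{The model}
Fix $q\ge2$, let $N\ge2$, and put $V=\{1,\dots,N\}$ and
$\cS=\{1,\dots,q\}^V$. We call colour $1$ \emph{red}, and write $R(\sigma)$ for
the set of red vertices of $\sigma\in\cS$. The Gibbs measure is
\[
 \mu(\sigma)=\frac1Z\exp\Bigl(\sum_{i<j}J_{ij}\one_{\{\sigma_i=\sigma_j\}}
 +\sum_{i\in R(\sigma)}h_i\Bigr),
\]
where the inverse temperature is absorbed into the couplings $J_{ij}=J_{ji}$
and the fields $h_i$.

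\begin{assumption}\label{ass}
For all $i\ne j$ we have $h_i\ge0$ and $J_{ij}\in\{0\}\cup[e^{-N},\infty)$.
\end{assumption}

The cut-off is only a normalisation, since deleting all couplings below
$e^{-N}$ changes $\mu$ by a bounded factor. Let $E=\{ij:J_{ij}>0\}$. The
Glauber--Metropolis chain $(\Sigma(t))_{t\ge0}$ has transition probabilities
\[
 p(\sigma,\eta)=(Nq)^{-1}\min\{1,\mu(\eta)/\mu(\sigma)\}
\]
if $\sigma$ and $\eta$ differ at exactly one vertex, and stays put otherwise.
We write $\tmix$ for its worst-case total variation mixing time (at distance
$1/4$), $\trel$ for its inverse spectral gap, and
\[
 \Phi=\min_{\emptyset\ne S\subsetneq\cS}
 \frac{\sum_{\sigma\in S,\,\eta\notin S}\mu(\sigma)p(\sigma,\eta)}
 {\mu(S)\mu(S^c)}
\]
for its conductance. Errors are measured with the weights
\[
 w_i=1+h_i+\sum_{j\ne i}J_{ij},\qquad w(I)=\sum_{i\in I}w_i,\qquad
 W=w(V),\qquad w_*=\max_iw_i,
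\]
through the quantity
\begin{equation}\label{eq:r}
 r_N=\sqrt{W\ln N}+w_*\ln N .
\end{equation}
Unless stated otherwise, constants $C$ and $O(\cdot)$ depend on $q$ only.

\begin{example}[Dense random interactions]
Let $J_{ij}=\beta X_{ij}/N$, with i.i.d.\ $X_{ij}\ge0$ having an exponential
moment. This is the ferromagnetic case of \cite{DLPS}, and
$r_N=O_\beta(\sqrt{N\ln N})$ with high probability.
\end{example}

\begin{example}[Sparse random graphs]
Put a coupling $\beta$ on each edge of an Erd\H os--R\'enyi graph, a multi-edge
random graph or a random regular graph of fixed mean degree $d$. Then
$r_N=O_{\beta,d}(\sqrt{N\ln N})$ with high probability, whereas barriers at low
temperature are of order $N$.
\end{example}

\begin{example}[Lattices]
For bounded couplings, random or not, in a box of side $L$ in $\mathbb Z^d$,
the error $r_N$ is of order $L^{d/2}\sqrt{\ln L}$. For $d\ge3$ this is
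negligible on the surface scale $L^{d-1}$. Red boundary conditions are included
through $h$.
\end{example}

\subsection{Main results}
The barrier is defined in a partial random-cluster representation.

\begin{definition}[One-colour model]
Let $\cX$ be the set of pairs $\xi=(R,\omega)$ with $R\subset V$ and
$\omega\subset E$, such that no edge of $\omega$ meets $R$. Edges in $\omega$
are \emph{open}, and the other edges are \emph{closed}. The \emph{clusters} of
$\xi$ are the connected components of $(V\setminus R,\omega)$, and $k(\xi)$ is
their number. Set
\[
 \pi(\xi)=\frac1Z\exp\Bigl(\sum_{i\in R}h_i+\sum_{e\subset R}J_e\Bigr)
 (q-1)^{k(\xi)}\prod_{e\in\omega}(e^{J_e}-1).
\]
We write $(R,\omega)\le(R',\omega')$ if $R\subset R'$ and
$\omega\supset\omega'$.
\end{definition}

Thus $\cX$ is a sublattice of $\{0,1\}^{V\cup E}$, in which the value $1$
stands for ``red'' or ``closed''. Write $\xi\lessdot\xi'$ if $\xi'$ is obtained
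by raising one coordinate of $\xi$. For such pairs, and for $U\subset\cX$, put
\[
 c(\xi,\xi')=\frac{\pi(\xi)\pi(\xi')}{\pi(\xi)+\pi(\xi')},\qquad
 c(\partial U)=\sum_{\xi\lessdot\xi'}c(\xi,\xi')\,|\one_U(\xi')-\one_U(\xi)|.
\]
The \emph{free energy barrier} is the equilibrium quantity
\begin{equation}\label{eq:Gamma}
 \Gamma=\max\Bigl\{\ln\frac{\pi(U)\pi(U^c)}{c(\partial U)}:
 \ \emptyset\ne U\subsetneq\cX\text{ increasing}\Bigr\}.
\end{equation}
The choice $U=\{|R|\ge aN\}$ gives the familiar barrier in the frequency of one
colour. The \emph{one-colour chain} resamples each coordinate of $\xi$ at rate
one from its conditional law under $\pi$. It is monotone, and we denote its
inverse spectral gap by $T$.

Our first result is the Arrhenius law.

\begin{theorem}[Arrhenius law]\label{thm:main}
Under Assumption~\ref{ass}, each of the four quantities
\[
 \ln\tmix,\qquad \ln\trel,\qquad \ln(1/\Phi),\qquad \ln T
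\]
equals $\Gamma+O(r_N)$.
\end{theorem}

\begin{remark}
For a general reversible chain, $\trel$ may lie anywhere between orders
$\Phi^{-1}$ and $\Phi^{-2}$. Even a complete knowledge of the bottlenecks
therefore fixes the exponent only up to a factor of two.
Theorem~\ref{thm:main} removes this factor for all Potts ferromagnets. It also
shows that the exponent can be computed from a monotone chain, for which
coupling of the two extremal states and censoring are available.
\end{remark}

The second result concerns individual transitions. Call $A\subset\cS$
\emph{increasing} if $\sigma\in A$ and $R(\eta)\supset R(\sigma)$ imply
$\eta\in A$, and \emph{decreasing} if $A^c$ is increasing. Such a set is
determined by the red vertices. It therefore defines a subset of $\cX$, for
which we use the same letter. Let $\tau_A=\inf\{t\ge0:\Sigma(t)\in A\}$.

\begin{theorem}[Capacities and mean hitting times]\label{thm:cap}
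Let $A$ be increasing and $B$ decreasing, with $A$ and $B$ disjoint and
non-empty. Under Assumption~\ref{ass},
\begin{align}
 \ln\capa(A,B)&=\min_U\,\ln c(\partial U)+O(r_N),\label{eq:cap}\\
 \ln\max_\sigma\E_\sigma[\tau_A]
 &=\max_X\,\ln\frac{\pi(X)}{c(\partial X)}+O(r_N).\label{eq:hit}
\end{align}
Here $U\subset\cX$ ranges over increasing sets with $A\subset U\subset B^c$, and
$X\subset\cX$ over non-empty decreasing sets disjoint from $A$.
\end{theorem}

Sets of the form $A=\{|R|\ge aN\}$ and $B=\{|R|\le bN\}$ separate the two
phases in each of the three transitions studied in \cite{DLPS}: from order to
disorder, from disorder to order, and between ordered phases.

The last two results identify the slowest transition. For $h=0$, let
$\phi(\omega)\propto q^{k(\omega)}\prod_{e\in\omega}(e^{J_e}-1)$ be the
random-cluster measure, where $k(\omega)$ counts the clusters of $(V,\omega)$.
Let $\TRC$ be the inverse spectral gap of its heat-bath dynamics, run at rate
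one per edge.

\begin{theorem}[Disordered regime]\label{thm:rc}
Suppose that Assumption~\ref{ass} holds with $h=0$ and $E\ne\emptyset$. For
$K\ge1$, let $\cV_K$ be the event that every cluster $I$ has $w(I)\le K$. Then
\[
 -Cr_N\le\ln\frac{\tmix}{\TRC}\le
 \ln\frac1{\phi(\cV_K)}+CK\ln\Bigl(2+\frac NK\Bigr)+Cr_N .
\]
In particular, $\ln\tmix=\ln\TRC+o(N)$ along every sequence of models in which
$w_*$ is bounded and the colour frequencies converge in $\mu$-probability to
$(1/q,\dots,1/q)$.
\end{theorem}

For constant couplings, $\TRC$ is within a polynomial factor of the
Swendsen--Wang relaxation time \cite{Ul14}. Hence, without long-range order,
neither cluster algorithm improves on the exponent of the Glauber dynamics,
whatever metastable states are present.

Now let $q,d\ge3$, take $h=0$, and put a coupling $\beta$ on each edge of a
uniform random $d$-regular graph. The order--disorder transition is at
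\[
 \beta_p=\ln\frac{q-2}{(q-1)^{1-2/d}-1}.
\]
For $\beta<\beta_p$, Theorem~\ref{thm:rc} applies by
\cite[Theorem~1.3(i)]{CGGRSV}. For $\beta>\beta_p$, we show that no trap is
deeper than the ordered phases themselves. Let $\dom(\sigma)$ be the most
frequent colour of $\sigma$, with ties broken arbitrarily.

\begin{theorem}[Tunnelling regime]\label{thm:tunnel}
Let $q,d\ge3$ and $\beta>\beta_p$, and put
$\theta(t)=\Prob_\mu[\dom\Sigma(t)\ne\dom\Sigma(0)]$. There is a constant
$C=C(q,d,\beta)$ such that, in probability with respect to the graph,
\[
 \sup_{t\le\tmix e^{-C\sqrt{N\ln N}}}\theta(t)\longrightarrow0
 \qquad\text{and}\qquad
 \theta(N\tmix)\longrightarrow1-\frac1q .
\]
\end{theorem}

\begin{remark}
We do not evaluate $\Gamma$, and we do not prove that $\Gamma/N$ converges on
sparse random graphs. The results give no asymptotics for barriers of order
$r_N$ or less, as in planar boxes, and they do not cover negative couplings.
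\end{remark}

Away from the mean-field setting, earlier results on slow Potts dynamics mostly
determine the order of the exponent. It is of surface order on the torus for
large $q$ \cite{BCT12}, and of order $N$ on random regular graphs above the
uniqueness threshold \cite{CGGRSV}. Below that threshold, and at high
temperature on $\mathbb Z^d$, rapid mixing was recently proved by Blanca,
Gheissari, Park and Zhang \cite{BGPZ}. Galanis and \v Stefankovi\v c \cite{GS26}
proved fast convergence of the random-cluster dynamics within a phase. For
bounded degrees, the first inequality of Theorem~\ref{thm:rc} is due to Ullrich
\cite{Ul13,Ul14}, with a better error. We are not aware of earlier matching
upper and lower bounds on the exponent for general graphs.

\subsection{Methods and outline}
The proof combines two observations. First, potentials of a monotone chain are
increasing functions. Its harmonic flows therefore only move upwards, along
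paths of length at most $|V|+|E|$. Second, along an upward path the non-red
clusters split but never merge. Such a path can be coloured without ever
joining two clusters of different colours. Small clusters can be recoloured
cheaply along the way. Large clusters cannot, but there are few of them.
Balancing these two costs gives \eqref{eq:r}.

Several ingredients come from earlier work. The joint representation of spins
and bonds is that of Edwards and Sokal \cite{ES88}, and separating one colour
from it is classical; see for instance \cite{CM98,KW07}. The increasing
eigenfunction is due to Nacu \cite{Na03}, and the description of flows by random
paths to Berman and Konsowa \cite{BK90}. Recolouring small clusters by single
spin flips is also used in \cite{BGPZ}, in a regime where large clusters are
unlikely.

\subsubsection{Key notions of potential theory}
For $F\colon\cS\to\mathbb R$, let
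\begin{align*}
 \cE(F)&=\tfrac12\sum_{\sigma,\eta}\mu(\sigma)p(\sigma,\eta)
 (F(\sigma)-F(\eta))^2,\\
 \|\nabla F\|&=\tfrac12\sum_{\sigma,\eta}\mu(\sigma)p(\sigma,\eta)
 |F(\sigma)-F(\eta)|.
\end{align*}
Then $\trel=\max_F\Var_\mu(F)/\cE(F)\ge1/\Phi\ge1/2$. By the Dirichlet
principle, $\capa(A,B)$ is the minimum of $\cE(F)$ over all $F$ with $F|_A=1$
and $F|_B=0$. Let $\lambda(A)$ be the minimum of $\cE(F)/\mu(F^2)$ over all
$F\ne0$ with $F|_A=0$. Since $p(\sigma,\sigma)\ge1/q$ and
$\mu(\sigma)\ge e^{-CW}$, the standard spectral bounds \cite{BdH15,LP17} give
\begin{equation}\label{eq:standard}
 \tfrac13\trel\le\tmix\le CW\trel,\qquad
 \frac1{\lambda(A)}\le\max_\sigma\E_\sigma[\tau_A]\le\frac{CW}{\lambda(A)} .
\end{equation}
We also use the coarea identities, in which $\sigma,\sigma'$ are independent
with law $\mu$:
\begin{equation}\label{eq:coarea}
 \|\nabla F\|=\int\cE(\one_{\{F>s\}})\,ds,\qquad
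 \tfrac12\E|F(\sigma)-F(\sigma')|=\int\mu(F>s)\,\mu(F\le s)\,ds .
\end{equation}
Throughout, $a\lesssim b$ means $a\le e^{Cr_N}b$. Any fixed power of $W$ is
$\lesssim1$.

\subsubsection*{Outline}
Section~\ref{sec:mono} treats the one-colour chain. Section~\ref{sec:comp}
compares it with the Potts dynamics and proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:cap} is proved in Section~\ref{sec:cap}, and
Theorems~\ref{thm:rc} and~\ref{thm:tunnel} in Section~\ref{sec:regimes}.

\section{Metastability for the one-colour model}\label{sec:mono}

Let $D=N+|E|$, and let $|\xi|\in\{0,\dots,D\}$ be the number of coordinates of
$\xi$ equal to $1$. The generator $L$ of the one-colour chain satisfies
\begin{equation}\label{eq:form}
 -\pi(g\,Lf)=\sum_{\xi\lessdot\xi'}c(\xi,\xi')\,(f(\xi')-f(\xi))\,(g(\xi')-g(\xi)).
\end{equation}
The conductances $c$ at a state $\xi$ sum to at most $D\pi(\xi)$, and
$T\ge1/D$. Put $\ell=1+\ln(1/\min_\xi\pi(\xi))$. By Assumption~\ref{ass},
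$\ell\le CW^3$, so that $D,\ell\lesssim1$.

\subsection{Monotonicity and the spectral gap}

\begin{lemma}\label{lem:mono}
The one-colour chain is irreducible. For each coordinate, the conditional
probability of the value $1$ is an increasing function of the other
coordinates.
\end{lemma}

\begin{proof}
If $\xi\le\xi'$, one passes from $\xi$ to $\xi'$ within $\cX$ by first closing
edges and then turning vertices red. Taking $\xi'=(V,\emptyset)$ gives
irreducibility.

A vertex $i$ that meets an open edge is red with conditional probability $0$.
Otherwise its odds of being red are
\begin{equation}\label{eq:odds}
 (q-1)^{-1}\exp\Bigl(h_i+\sum_{j\in R\setminus\{i\}}J_{ij}\Bigr)\in[1/q,\,e^{w_i}].
\end{equation}
An edge $e$ with a red endpoint is closed with probability $1$. Otherwise its
odds of being closed are $1/(e^{J_e}-1)$ if its endpoints are connected in
$\omega\setminus\{e\}$, and $(q-1)/(e^{J_e}-1)$ if they are not. All these
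probabilities increase when $R$ grows and $\omega$ shrinks.
\end{proof}

Using the same clocks and the same uniform variables for all initial states
therefore preserves the order. We call this the \emph{grand coupling}. In
particular, $P_t=e^{tL}$ maps increasing functions to increasing functions.

\begin{proposition}\label{prop:gap}
We have $e^\Gamma\le T\le2De^\Gamma$.
\end{proposition}

\begin{proof}
The first inequality follows by testing with $\one_U$. Increasing functions
span all functions on $\cX$, so some increasing $g$ has a non-zero projection
$f$ on the eigenspace of $-L$ with eigenvalue $1/T$. Then
$f=\lim_{t\to\infty}e^{t/T}(P_tg-\pi(g))$ is increasing. Testing the eigenvalue
equation against $|\xi|$ in \eqref{eq:form} gives
\[
 \sum_{\xi\lessdot\xi'}c(\xi,\xi')(f(\xi')-f(\xi))
 =\frac1T\sum_\xi\pi(\xi)f(\xi)\,|\xi|\le\frac DT\,\pi(|f|).
\]
All terms on the left are non-negative, and the sets $\{f>s\}$ are increasing.
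By the coarea identities, the left-hand side equals
\[
 \int c(\partial\{f>s\})\,ds\ge e^{-\Gamma}\int\pi(f>s)\,\pi(f\le s)\,ds
 \ge\tfrac12e^{-\Gamma}\pi(|f|),
\]
where the last step uses $\pi(f)=0$ and Jensen's inequality.
\end{proof}

\subsection{Harmonic flows}
An \emph{ascent} is a random path
$\xi_0\lessdot\xi_1\lessdot\dots\lessdot\xi_n$ in $\cX$. Its length $n$ is
random and at most $D$. We say that it has \emph{congestion} $\Lambda$ if it
visits each state $\xi$ with probability at most $\Lambda\pi(\xi)$.

\begin{lemma}\label{lem:flow}
Let $f$ be increasing, and let $a,b$ be probability measures with
$\pi(\xi)Lf(\xi)=a(\xi)-b(\xi)$ for all $\xi$. Then there is an ascent with
$\xi_0\sim a$, $\xi_n\sim b$ and congestion $\max(a/\pi)+D(\max f-\min f)$.
Moreover,
\begin{equation}\label{eq:length}
 \int c(\partial\{f>s\})\,ds\le D .
\end{equation}
\end{lemma}

\begin{proof}
Send the flow $c(\xi,\xi')(f(\xi')-f(\xi))\ge0$ along each pair
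$\xi\lessdot\xi'$. The net outflow at $\xi$ is $\pi(\xi)Lf(\xi)$, so
\[
 m(\xi):=a(\xi)+\text{inflow}(\xi)=b(\xi)+\text{outflow}(\xi).
\]
Start from $a$. At $\xi$, stop with probability $b(\xi)/m(\xi)$, and move to
$\xi'$ with probability equal to the flow from $\xi$ to $\xi'$ divided by
$m(\xi)$. By induction on $|\xi|$, the path visits $\xi$ with probability
$m(\xi)$. This gives the law of the endpoint and the congestion. The left-hand
side of \eqref{eq:length} is the total flow, which equals $\E[n]$.
\end{proof}

\begin{proposition}\label{prop:ascent}
Let $g\ge0$ be increasing with $\pi(g)=1$. There is an ascent from $\pi$ to
$g\pi$ with congestion $3D\ell\,T\,\|g\|_\infty$.
\end{proposition}

\begin{proof}
The function $f=\int_0^\infty(P_tg-1)\,dt$ is increasing and solves $Lf=1-g$.
Since
\[
 |P_tg(\xi)-1|\le\|g\|_\infty\min\{1,e^{-t/T}/\pi(\xi)\},
\]
we have $|f|\le\ell\,T\|g\|_\infty$. Apply Lemma~\ref{lem:flow} with $a=\pi$ and
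$b=g\pi$, and use $DT\ge1$.
\end{proof}

\section{Comparison between the Potts and one-colour models}\label{sec:comp}

For $\xi=(R,\omega)$, let $\kappa(\xi,\cdot)$ be the law of the configuration in
which $R$ is red and the clusters receive independent uniform colours from
$\{2,\dots,q\}$. Write $\kappa F(\xi)=\sum_\sigma\kappa(\xi,\sigma)F(\sigma)$.
Expanding $e^{J_e\one}=1+(e^{J_e}-1)\one$ on the edges outside $R$ shows that
\begin{equation}\label{eq:ES}
 \mathbf P(\xi,\sigma)=\pi(\xi)\,\kappa(\xi,\sigma)
\end{equation}
has marginals $\pi$ and $\mu$. Given $\sigma$, we have $R=R(\sigma)$, and each
edge $e$ whose endpoints carry the same non-red colour is open independently
with probability $1-e^{-J_e}$. All other edges are closed.

\subsection{Projection of cuts}

\begin{lemma}\label{lem:proj}
For $U\subset\cX$, let $F_U(\sigma)=\mathbf P[\xi\in U\mid\sigma]$. Then
\[
 \mathbf E|\one_U(\xi)-F_U(\sigma)|\le2c(\partial U)
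 \qquad\text{and}\qquad
 \|\nabla F_U\|\le Ce^{2w_*}c(\partial U).
\]
\end{lemma}

\begin{proof}
The first expectation equals $2\,\mathbf E\Var(\one_U\mid\sigma)$. The edges are
independent given $\sigma$, so the Efron--Stein inequality gives
\[
 \mathbf E\Var(\one_U\mid\sigma)
 \le\sum_e\mathbf E\Var(\one_U\mid\sigma,\omega\setminus\{e\})
 \le\sum_e\mathbf E\Var(\one_U\mid R,\omega\setminus\{e\})\le c(\partial U).
\]
The middle step holds because $R$ is a function of $\sigma$.

For the second bound, fix a vertex $i$ with incident edges $e_1,\dots,e_m$. Let
$\xi^{(j)}$ be $\xi$ with $e_1,\dots,e_j$ closed. Given $\sigma$, this is
distributed as $\xi$ conditioned on an event of probability at least
$e^{-w_i}$. Hence the law of $\xi^{(j)}$ is at most $e^{w_i}\pi$. If
$\zeta\lessdot\zeta'$ differ at an edge $e$, then
$\pi(\zeta)\le(e^{J_e}-1)\pi(\zeta')$, so
$\pi(\zeta)\le e^{J_e}c(\zeta,\zeta')$. Summing over $j$, we find that
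$F^i(\sigma)=\mathbf P[\xi^{(m)}\in U\mid\sigma]$ satisfies
\begin{equation}\label{eq:p1}
 \mu(|F_U-F^i|)\le\sum_{j=1}^m
 \mathbf P\bigl[\one_U(\xi^{(j-1)})\ne\one_U(\xi^{(j)})\bigr]
 \le e^{2w_i}c(\partial U).
\end{equation}

Let $\sigma$ and $\eta$ differ only at $i$. The conditional laws of $\xi^{(m)}$
given $\sigma$ and given $\eta$ can be coupled to agree off the coordinate $i$.
Let $\Pi_i$ be the union of the pairs $\{\zeta,\zeta'\}$ that differ only at $i$
and have exactly one member in $U$. Then
\begin{equation}\label{eq:p2}
 |F^i(\sigma)-F^i(\eta)|\le\mathbf P[\xi^{(m)}\in\Pi_i\mid\sigma].
\end{equation}
By \eqref{eq:odds}, $\pi(\Pi_i)\le(2+q+e^{w_i})c(\partial U)$. The right-hand
side of \eqref{eq:p2} therefore has $\mu$-mean at most $Ce^{2w_i}c(\partial U)$.
Since $\mu(\sigma)p(\sigma,\eta)=(Nq)^{-1}\min\{\mu(\sigma),\mu(\eta)\}$, the
claim follows from \eqref{eq:p1}, \eqref{eq:p2} and the triangle inequality.
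\end{proof}

\subsection{Lifting of flows}
Fix $K\ge w_*$. A set $I\subset V$ is \emph{small} if $w(I)\le K$, and
\emph{large} otherwise. Single vertices are small, and every $\xi$ has at most
$W/K$ large clusters. Let $\cV_K\subset\cX$ be the event that there is no large
cluster. It is increasing, because every cluster of $\xi'\ge\xi$ is contained
in a cluster of $\xi$.

Two configurations are \emph{close} if the set on which they differ has weight
at most $2K$. Put
\[
 G_F(\sigma)=\sum_{\eta\text{ close to }\sigma}(F(\sigma)-F(\eta))^2 .
\]

\begin{lemma}\label{lem:block}
For every $F$, we have $\mu(G_F)\le e^{CK\ln(2+N/K)}\,\cE(F)$.
\end{lemma}

\begin{proof}
Join close configurations $\sigma,\eta$ by changing the differing spins one at
a time. Since $w_i\ge1$, there are at most $2K$ steps. Each step
$(\zeta,\zeta')$ has
$\mu(\zeta)p(\zeta,\zeta')\ge(Nq)^{-1}e^{-2K}\mu(\sigma)$. If a pair uses a
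given step, both of its members lie within Hamming distance $2K$ of $\zeta$.
A Hamming ball of this radius has at most $e^{CK\ln(2+N/K)}$ elements. The claim
follows from the Cauchy--Schwarz inequality along each path.
\end{proof}

The next proposition is the central step.

\begin{proposition}[Lifting]\label{prop:lift}
Let $(\xi_t)_{t\le n}$ be an ascent with congestion $\Lambda$. There are random
configurations $\sigma_t$ in the support of $\kappa(\xi_t,\cdot)$ such that,
for every $F$,
\begin{equation}\label{eq:lift}
 \E\bigl[(F(\sigma_0)-F(\sigma_n))^2\bigr]\le D\Lambda\,q^{W/K}\mu(G_F).
\end{equation}
Given the ascent, $\sigma_0$ has law $\kappa(\xi_0,\cdot)$. If
$\xi_n\in\cV_K$, then $\sigma_n$ has conditional law $\kappa(\xi_n,\cdot)$.
\end{proposition}

\begin{proof}
Give each non-empty $I\subset V$ a uniform label $\chi(I)\in\{2,\dots,q\}$,
independently of the other labels and of the ascent. Define $\sigma_t$ as
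follows.
\begin{itemize}
\item The red vertices of $\xi_t$ are red.
\item A small cluster $I$ of $\xi_t$ has colour $\chi(I)$.
\item A large cluster of $\xi_t$ has colour $\chi(I_0)$, where $I_0$ is the
cluster of $\xi_0$ that contains it.
\end{itemize}
The cluster $I_0$ exists because the path ascends, and it is large. The
statements about the laws of $\sigma_0$ and $\sigma_n$ are immediate. Given the
ascent, the colours of the small clusters of $\xi_t$ are independent and
uniform, and they are independent of the colours of the large clusters.
Therefore
\begin{equation}\label{eq:density}
 \Prob[\sigma_t=\sigma\mid\text{ascent}]\le q^{W/K}\kappa(\xi_t,\sigma).
\end{equation}

Next, $\sigma_t$ and $\sigma_{t+1}$ are close. Indeed, a step either turns an
isolated vertex red, or closes an edge without changing the clusters, or splits
one cluster into two parts. In the last case a large part keeps its colour, so
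at most two small sets change colour. By the Cauchy--Schwarz inequality and
\eqref{eq:density}, the left-hand side of \eqref{eq:lift} is at most
\[
 D\,\E\sum_{t<n}G_F(\sigma_t)
 \le Dq^{W/K}\,\E\sum_{t<n}\kappa G_F(\xi_t)
 \le D\Lambda\,q^{W/K}\pi(\kappa G_F).
\]
Finally, $\pi(\kappa G_F)=\mu(G_F)$.
\end{proof}

Lifted ascents will bring the system into $\cV_K$. To control the dynamics
there, we use a retraction. Let $\rho(\xi)\in\cV_K$ be obtained from $\xi$ by
turning all large clusters red and closing their edges.

\begin{lemma}\label{lem:retract}
We have $\pi\circ\rho^{-1}\le q^{W/K}\pi$. In particular,
$\pi(\cV_K)\ge q^{-W/K}$. Moreover, for every $F$,
\begin{equation}\label{eq:retract}
 \Var_\pi\bigl((\kappa F)\circ\rho\bigr)\le DT\,q^{W/K}\mu(G_F).
\end{equation}
\end{lemma}

\begin{proof}
Extend \eqref{eq:ES} by also opening each edge $e\subset R$ independently with
probability $1-e^{-J_e}$. This is the full Edwards--Sokal coupling. Given all
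open edges, their connected components $I$ are coloured independently, and $I$
is red with probability
\[
 \frac{e^{h(I)}}{e^{h(I)}+q-1}\ge\frac1q,\qquad h(I)=\sum_{i\in I}h_i .
\]
The state $\rho(\xi)$ is determined by the open edges and the colours of the
small components. Given these, all large components are red with probability at
least $q^{-W/K}$, and in that case $\xi=\rho(\xi)$. This proves the first claim.

Let $\xi\lessdot\xi'$. Colour $\rho(\xi)$ and $\rho(\xi')$ with the same labels
$\chi$ as in the previous proof. The two configurations are close, since they
differ at most on one vertex or on the small parts of one split cluster. By
Jensen's inequality,
\[
 \bigl(\kappa F(\rho(\xi))-\kappa F(\rho(\xi'))\bigr)^2\le\kappa G_F(\rho(\xi)).
\]
The Poincar\'e inequality of the one-colour chain now bounds the variance in
\eqref{eq:retract} by $DT\,\pi((\kappa G_F)\circ\rho)$. The first claim
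completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $K=K_0:=\max\{w_*,\sqrt{W/\ln N}\}$. By \eqref{eq:r} and
Lemma~\ref{lem:block},
\begin{equation}\label{eq:K0}
 q^{W/K_0}\lesssim1\qquad\text{and}\qquad\mu(G_F)\lesssim\cE(F).
\end{equation}

\emph{Step 1: $\trel\lesssim T$.}
Apply Proposition~\ref{prop:ascent} to $g=\one_{\cV_K}/\pi(\cV_K)$. By
Lemma~\ref{lem:retract}, this gives an ascent from $\pi$ to
$\pi(\,\cdot\mid\cV_K)\le q^{W/K}\pi$ with congestion $\lesssim T$. Lift it by
Proposition~\ref{prop:lift}. Then $\sigma_0$ has law $\mu$. For a given $F$, put
$f=(\kappa F)\circ\rho$. Since $\rho(\xi_n)=\xi_n$,
\[
 F(\sigma_0)-\pi(f)=\bigl[F(\sigma_0)-F(\sigma_n)\bigr]
 +\bigl[F(\sigma_n)-\kappa F(\xi_n)\bigr]+\bigl[f(\xi_n)-\pi(f)\bigr].
\]
The first bracket has second moment $\lesssim T\cE(F)$ by \eqref{eq:lift} and
\eqref{eq:K0}. The same holds for the third by \eqref{eq:retract}. For the
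second, apply the Efron--Stein inequality to the colours of the clusters, all
of which are small. This gives
\begin{equation}\label{eq:fibre}
 \Var_{\kappa(\xi,\cdot)}(F)\le\kappa G_F(\xi),\qquad\xi\in\cV_K.
\end{equation}
So the second bracket has second moment at most $q^{W/K}\mu(G_F)$. As
$T\ge1/D$, we obtain $\Var_\mu(F)\lesssim T\cE(F)$.

\emph{Step 2: $e^\Gamma\lesssim1/\Phi$.}
Let $U$ attain the maximum in \eqref{eq:Gamma}. For independent
$\sigma,\sigma'\sim\mu$, Lemma~\ref{lem:proj} gives
\[
 \tfrac12\E|F_U(\sigma)-F_U(\sigma')|\ge\pi(U)\pi(U^c)-2c(\partial U)
 =(e^\Gamma-2)\,c(\partial U).
\]
By \eqref{eq:coarea} and the same lemma,
$\Phi\,(e^\Gamma-2)\,c(\partial U)\le\|\nabla F_U\|\le Ce^{2w_*}c(\partial U)$.
Since $\Phi\le2$, it follows that $\Phi e^\Gamma\le Ce^{2w_*}$.

Together with Proposition~\ref{prop:gap}, the two steps give
\[
 e^\Gamma\lesssim1/\Phi\le\trel\lesssim T\lesssim e^\Gamma .
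\]
The statement for $\tmix$ follows from \eqref{eq:standard}.\qed

\section{Estimates of capacities and mean hitting times}\label{sec:cap}

In this section we prove Theorem~\ref{thm:cap}. We keep $K=K_0$, so that
\eqref{eq:K0} holds.

\begin{proof}[Proof of \eqref{eq:cap}]
Let $c_*=\min_Uc(\partial U)$, attained at $U$. The function $F_U$ takes values
in $[0,1]$, equals $1$ on $A$ and vanishes on $B$. By Lemma~\ref{lem:proj},
\[
 \capa(A,B)\le\cE(F_U)\le\|\nabla F_U\|\lesssim c_* .
\]

For the converse, let $u(\xi)$ be the probability that the one-colour chain
started at $\xi$ hits $A$ before $B$. By the grand coupling, $u$ is increasing.
The function $Lu$ is non-negative on $B$, non-positive on $A$ and zero
elsewhere. Put $\gamma=\pi(\one_BLu)>0$. Lemma~\ref{lem:flow} applied to
$u/\gamma$ gives an ascent from $B$ to $A$ with congestion $2D/\gamma$. For
$0<s<1$, the set $\{u>s\}$ is increasing and lies between $A$ and $B^c$. Hence
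\eqref{eq:length} gives $c_*/\gamma\le D$.

The lift of this ascent has $\sigma_0\in B$ and $\sigma_n\in A$. So for every
$F$ with $F|_A=1$ and $F|_B=0$, Proposition~\ref{prop:lift} yields
$1\lesssim\cE(F)/c_*$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:hit}]
Let $M=\max_X\pi(X)/c(\partial X)$, attained at $X$. By \eqref{eq:standard}, it
suffices to show that $M\lesssim1/\lambda(A)\lesssim M$.

The function $F_X\ge0$ vanishes on $A$ and has mean $\pi(X)$. By
Lemma~\ref{lem:proj}, $\|\nabla F_X\|\lesssim\mu(F_X)/M$. By
\eqref{eq:coarea}, some non-empty level set $S=\{F_X>s\}\subset A^c$ satisfies
$\cE(\one_S)\lesssim\mu(S)/M$. Thus $\lambda(A)\lesssim1/M$.

For the converse, let $\hat\tau$ be the hitting time of $A$ by the one-colour
chain. Let $\hat\lambda\le D$ be the smallest eigenvalue of $-L$ with zero
boundary values on $A$. The limit
\[
 f(\xi)=\lim_{t\to\infty}e^{\hat\lambda t}\,\Prob_\xi[\hat\tau>t]
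\]
is a corresponding eigenfunction. It is non-zero by the Perron--Frobenius
theorem and decreasing by the grand coupling. Apply Lemma~\ref{lem:flow} to
$-f/(\hat\lambda\pi(f))$, with $a=f\pi/\pi(f)$. Then \eqref{eq:length} gives
\[
 D\hat\lambda\,\pi(f)\ge\int_0^\infty c(\partial\{f>s\})\,ds\ge\pi(f)/M,
\]
so that $1/\hat\lambda\le DM$.

The function $u(\xi)=\E_\xi[\hat\tau]$ is decreasing and solves $-Lu=1$ off
$A$. It is at most $\ell/\hat\lambda$, because
$\Prob_\xi[\hat\tau>t]\le e^{-\hat\lambda t}/\pi(\xi)$. Lemma~\ref{lem:flow}
applied to $-u$, with $a=\pi$, gives an ascent from $\pi$ into $A$ with
congestion $\lesssim M$. Its lift has $\sigma_0\sim\mu$ and $\sigma_n\in A$.
Hence $\mu(F^2)\lesssim M\cE(F)$ whenever $F|_A=0$.
\end{proof}

\section{The disordered and tunnelling regimes}\label{sec:regimes}

\subsection{Proof of Theorem~\ref{thm:rc}}
Order the random-cluster configurations by reverse inclusion, and let
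$\kappa(\omega,\cdot)$ colour the clusters independently with all $q$ colours.
Section~\ref{sec:mono}, Lemma~\ref{lem:proj}, Proposition~\ref{prop:lift} and
\eqref{eq:fibre} then hold for $(\phi,\TRC)$ in place of $(\pi,T)$. The proofs
are the same, with the vertex coordinates omitted. In particular,
Proposition~\ref{prop:gap} and Step~2 above give
$\TRC\lesssim1/\Phi\le3\tmix$. This is the first inequality.

For the second inequality we may assume that $K\ge K_0$. Fix $S\subset\cS$, and
put $F=\one_S$ and $m=\mu(S)$. Let $g\ge0$ be increasing, non-zero and supported
on $\cV_K$. Lift the ascent from $\phi$ to $g\phi/\phi(g)$. Since $F$ takes only
the values $0$ and $1$, \eqref{eq:lift} gives
\begin{equation}\label{eq:rc}
 \bigl|\phi\bigl(g\,(\kappa F-m)\bigr)\bigr|
 \le\phi(g)\,\E|F(\sigma_n)-F(\sigma_0)|
 \lesssim\|g\|_\infty\,\TRC\,\mu(G_F).
\end{equation}
The two functions
\[
 g_\pm(\omega)=\one_{\cV_K}(\omega)
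 \bigl(2|E\setminus\omega|+2\pm\operatorname{sign}(\kappa F(\omega)-m)\bigr)
\]
are increasing in our order and bounded by $2D+3$. Applying \eqref{eq:rc} to
both and subtracting, we get
\begin{equation}\label{eq:rc2}
 \phi\bigl(\one_{\cV_K}|\kappa F-m|\bigr)\lesssim\TRC\,\mu(G_F).
\end{equation}
Now lift the ascent for $g=\one_{\cV_K}$, and call its endpoint $\omega_n$. Then
\[
 2m(1-m)\le\E|F(\sigma_0)-F(\sigma_n)|+\E|F(\sigma_n)-\kappa F(\omega_n)|
 +\E|\kappa F(\omega_n)-m| .
\]
Bound the three terms by \eqref{eq:rc}, \eqref{eq:fibre} and \eqref{eq:rc2},
respectively. For the middle term, note that the mean absolute deviation of an
indicator is twice its variance. We obtain
\[
 m(1-m)\lesssim\TRC\,\mu(G_F)/\phi(\cV_K).
\]
By Lemma~\ref{lem:block}, $1/\Phi\lesssim e^{CK\ln(2+N/K)}\TRC/\phi(\cV_K)$.
Theorem~\ref{thm:main} turns this into the stated bound on $\tmix$.

Finally, the Edwards--Sokal coupling gives
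\[
 \sum_{i,j}\Bigl(\mu(\sigma_i=\sigma_j)-\frac1q\Bigr)
 =\Bigl(1-\frac1q\Bigr)\,\phi\Bigl(\sum_{I\text{ cluster}}|I|^2\Bigr).
\]
If the colour frequencies are asymptotically uniform, the left-hand side is
$o(N^2)$. If moreover $w_*$ is bounded, then $r_N=o(N)$ and $\phi(\cV_K)\to1$
for some $K=o(N)$.\qed

\subsection{Proof of Theorem~\ref{thm:tunnel}}
Constants may now depend on $q,d,\beta$. Consider the Potts model on the ball of
radius $r$ in the $d$-regular tree, with all leaves red. Let $x_+$ be the limit,
as $r\to\infty$, of the probability that the root is red. This is the marginal
associated with the largest fixed point of the tree recursion. Put
$x_-=(1-x_+)/(q-1)$. For $\beta>\beta_p$ we have $x_+>x_-$, and
\cite[Theorems~1.1 and~1.3(ii)]{CGGRSV} give the following with high
probability over the graph.
\begin{itemize}
\item[(a)] $\tmix\ge e^{2aN}$ for a constant $a>0$.
\item[(b)] With $\mu$-probability tending to one, one colour has frequency
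$x_++o(1)$ and each of the others has frequency $x_-+o(1)$.
\end{itemize}
Also, for each $r$, all but $o(N)$ balls of radius $r$ are trees. We fix a
sequence of graphs with these three properties.

By (a) and Theorem~\ref{thm:main}, $\Gamma\ge aN$ for large $N$. Let $U$ attain
the maximum in \eqref{eq:Gamma}. For small $\varepsilon>0$, let $Y_\pm$ be the
event that $|R|/N$ is within $\varepsilon$ of $x_\pm$. By (b) and colour
symmetry, $\pi(Y_+)\to1/q$ and $\pi(Y_-)\to1-1/q$, for every such $\varepsilon$.
We claim that
\begin{equation}\label{eq:claim}
 \pi(Y_+\setminus U)\to0\qquad\text{and}\qquad\pi(Y_-\cap U)\to0 .
\end{equation}
Let $(\xi_t)$ be the one-colour chain started at the top state $(V,\emptyset)$.

\emph{Step 1: the chain stays deep inside $U$.}
Let $U^\delta$ be the set of $\xi$ such that every $\zeta\le\xi$ with
$|\xi|-|\zeta|\le\delta N$ lies in $U$. This set is increasing, because $U$ is
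increasing and $\cX$ is closed under coordinatewise minima. Every
$\xi\in U\setminus U^\delta$ is within $\delta N$ steps of a pair that crosses
$\partial U$, and each step changes $\pi$ by a bounded factor. So for a small
constant $\delta>0$ and large $N$,
\[
 \pi(U\setminus U^\delta)\le C^{\delta N}\sum_{j\le\delta N}\binom Dj\,
 c(\partial U)\le e^{-aN/2}\pi(U).
\]
The chain started from $\pi(\,\cdot\mid U)$ has density at most $1/\pi(U)$ with
respect to $\pi$ at all times. It leaves $U$ by time $t$ with probability at
most $t\,c(\partial U)/\pi(U)\le te^{-aN}$. Since it is dominated by $(\xi_t)$,
we get $\Prob[\xi_t\in U^\delta]\to1$ for each fixed $t$.

\emph{Step 2: a local bound.}
Inside a ball of radius $r$ that is a tree, $(\xi_t)$ is dominated by the chain
in which the leaves are kept red. That chain does not depend on $N$, and its
equilibrium is the one-colour representation of the Potts model with red
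leaves. Choosing first $r$ and then $t$ large, we obtain
\begin{equation}\label{eq:local}
 \E|R(\xi_{t+1})|\le(x_++\varepsilon)N\qquad\text{for all large }N.
\end{equation}

\emph{Step 3: comparison with equilibrium.}
Let $\xi'_s\le\xi_s$ be a stationary copy in the grand coupling. The event
$H=\{\xi'_0\in Y_+\}$ is independent of $(\xi_s)$. With probability $1-o(1)$, the
stationary copy lies in $Y_+\cup Y_-$ at all times of a fixed fine grid of
$[0,t+1]$ containing $0$, $t$ and $t+1$. Between two grid times too few vertices
are updated to pass from one of these sets to the other. Thus $H$ agrees with
$\{\xi'_t\in Y_+\}$ and with $\{\xi'_{t+1}\in Y_+\}$ up to probability $o(1)$.
By \eqref{eq:local},
\begin{equation}\label{eq:redgap}
 \E\bigl[\,|R(\xi_{t+1})|-|R(\xi'_{t+1})|\,\bigm|\,H\bigr]\le3\varepsilon N .
\end{equation}

Each coordinate at which $\xi_t$ and $\xi'_t$ differ produces a vertex
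disagreement at time $t+1$ with probability bounded below. A vertex
disagreement persists if the vertex is not updated. Suppose instead that an
edge $e$ at $i$ is closed in $\xi_t$ and open in $\xi'_t$. With probability
bounded below, the following occurs during $[t,t+1]$. The edge $e$ is not
updated. Each other edge at $i$ is updated once and closed. Afterwards $i$ is
updated once and becomes red in the upper copy. In the lower copy $i$ is not
red, since $e$ is still open.

Each vertex is used by at most $d+1$ coordinates, so \eqref{eq:redgap} gives
$\E[\,|\xi_t|-|\xi'_t|\mid H]\le C\varepsilon N$. By Step~1 and Markov's
inequality,
\[
 \pi(Y_+\setminus U)\le\Prob[\xi'_t\notin U\mid H]+o(1)
 \le C\varepsilon/\delta+o(1).
\]
Changing $\varepsilon$ alters $Y_+$ only by a set of measure $o(1)$. This
proves the first half of \eqref{eq:claim}.

The second half follows by reversing the order, with $U^c$ and the bottom state
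$(\emptyset,E)$. Only Step~2 changes. The chain now dominates the chain on the
tree whose leaves are glued into one non-red vertex. In equilibrium, the root
of that tree is red with probability tending to $x_-$ as $r\to\infty$.

\emph{Step 4: conclusion.}
By \eqref{eq:claim} and (b), $\mu(|F_U-\one_{\{\dom=1\}}|)\to0$. By
stationarity and Lemma~\ref{lem:proj},
\[
 \E_\mu|F_U(\Sigma(t))-F_U(\Sigma(0))|\le2t\,\|\nabla F_U\|\le Cte^{-\Gamma}.
\]
Colour symmetry now gives $\theta(t)\le Cte^{-\Gamma}+o(1)$, uniformly in $t$.
Theorem~\ref{thm:main} yields the first assertion. At time $N\tmix$ the law of
the chain is within $2^{-N}$ of $\mu$ from every initial state, which yields the
second.\qed

\end{document}
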